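\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheoremstyle{st}{9pt}{6pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{st}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\bI}{\mathbf I}
\newcommand{\U}{\mathbf U}
\newcommand{\X}{\mathbf X}
\newcommand{\M}{\mathbf M}
\newcommand{\Hc}{\mathfrak H}
\newcommand{\dA}{\partial\mathbf I^1_3}
\newcommand{\dB}{\partial\mathbf I^2_3}
\newcommand{\fl}{\longrightarrow}
\newcommand{\sExt}{\mathcal E\!\mathit{xt}}
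\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\centerline{\Large\bf Two boundary components of $\bI_3$: a short proof}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

By an instanton of degree $n$ we mean a stable rank $2$ bundle $E$ on
the complex projective space $\p^3$ with $c_1=0$, $c_2=n$ and
$H^1E(-2)=0$. Write $\M(c_1,c_2,c_3)$ for the moduli space of
semistable rank $2$ sheaves. Instantons form an open set $\bI_n$ of
$\M(0,n,0)$, whose boundary is $\overline{\bI_n}\setminus\bI_n$.

G.~Ellingsrud and S.~A.~Str\o mme \cite{ES} showed that $\bI_3$ is
irreducible of dimension $21$. Two components of its boundary were
found by L.~Gruson and M.~Skiti \cite{GS}, and two more by N.~Perrin
\cite{P1} (see also \cite{P2}). This note gives a short direct proof of
Perrin's theorem.

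Let $\dA\subset\M(0,3,0)$ be the family of kernels of surjections
$N\to\theta(2)$, where $N$ is an instanton of degree $1$ and $\theta$
is the theta characteristic of a smooth conic. Let
$\U\subset\M(0,3,2)$ be the open set of sheaves $E''$ with the
following two properties. For $-2\le k\le1$, the sheaf $E''(k)$ has at
most one nonzero cohomology group; and the unstable planes, that is the
planes $H$ with $H^0E''_H\neq0$, form a smooth twisted cubic in
$\check\p^3$. Let $\U'\subset\U$ be the locus where the singular scheme
of $E''$ is a double point. We call a family a component when its
closure is one.

\begin{theo}[Perrin]
\textup{(i)} The family $\dA$ is birational to the variety of self-dual
rational ruled quintic surfaces. It has dimension $20$ and is an
irreducible component of the boundary of $\bI_3$.

\textup{(ii)} The family $\U$ is a $\p^9$-bundle over the scheme $\Hc$
of smooth twisted cubics. In each fibre, the closure of $\U'$ is an
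irreducible hypersurface of degree $6$, and $\U'$ is the set of
reflexive sheaves on this hypersurface.

\textup{(iii)} There is a natural injective morphism
$\alpha:\U'\to\M(0,3,0)$ whose image $\dB$ is an irreducible component
of the boundary of $\bI_3$. Its inverse takes a sheaf to its bidual.
\end{theo}

The proof in \cite{P1} extends the parametrisation of $\bI_3$ by nets
of quadrics \cite{GS}, and recognises the two families by means of
cubo-cubic transformations and curves of degree $6$ and genus $3$. For
the sextic it uses Schwarzenberger bundles, elliptic scrolls and the
study of Poncelet triangles in \cite{P3}. M.~Jardim, D.~Markushevich
and A.~S.~Tikhomirov \cite{JMT1} later generalised the second half of
(i) to all degrees, by an induction involving reducible curves.

None of this is needed here. In Section 1 we prove two statements on
deformations. In Section 2 we show by a dimension count that $\dA$ lies
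in the boundary: its members have at least $21$ moduli, and only $20$
of them keep the sheaf singular. In Section 3 the sextic appears as the
branch locus of a double cover of $\p^9$, and two Chern numbers give
both its degree and its irreducibility. Over a tangent line to the
sextic lies an elliptic space curve with one node. Pulling the two
branches of the node apart produces instantons, and this proves (iii).
Section 4 is not part of the proof. It shows that $\alpha$ is the only
possible map, and hence agrees with the one in \cite{P1}.

Several ingredients have earlier sources. The passage from conics to
quintics, the Beilinson resolution of the sheaves of $\U$, and the
double covers attached to pencils of sections all come from \cite{P1};
we prove what we use of them. Degenerating curves as a source of
boundary points is mentioned in \cite[Remarque 7]{P1} for other values
of $c_3$, and is used with unions of lines in \cite{JMT2}. The embedded
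point that appears at a node is classical \cite[III.9.8.4]{Ha1}. So is
the computation of the degree of a discriminant from a ramification
divisor, for which see \cite{ALS}.

\section{Deforming sheaves into bundles}

\subsection*{General facts}

Apart from textbook material, we use the theorem of \cite{ES} recalled
above and the four facts below. The former enters only as follows: the
boundary of $\bI_3$ has dimension at most $20$, so any irreducible
family of dimension $20$ inside it is a component.

\begin{fact}[{\cite[4.3.5, 4.5.2]{HL}}]\label{f:def}
At a stable sheaf $E$, the moduli space has dimension at least
$\dim\Ext^1(E,E)-\dim\Ext^2(E,E)$, and a universal sheaf exists
\'etale locally. In particular every irreducible curve through $E$ is
dominated by a smooth pointed curve $(T,0)$ carrying a flat family
$\E$ with $\E_0=E$.
\end{fact}

\begin{fact}[{\cite[2.6]{Ha2}}]\label{f:c3}
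A reflexive sheaf of rank $2$ on $\p^3$ with $c_3=0$ is locally free.
\end{fact}

\begin{fact}[{Serre, see \cite[I.5.1]{OSS}}]\label{f:serre}
Let $T$ be a point or an open subset of $\mathbb A^1$, and let $\J$ be
the ideal of a subscheme of codimension $2$ in $\p^3\times T$. Since
$H^1\oo(-4)=H^2\oo(-4)=0$, extensions of $\J(2)$ by $\oo(-2)$ are
classified by the sections of $\sExt^1(\J,\oo(-4))$. At a point where
the subscheme is smooth of codimension $2$, the middle term is free if
and only if the section generates this sheaf.
\end{fact}

Let $V$ be the vector space whose lines are the points of $\p^3$.

\begin{fact}[{Beilinson \cite{Be}, see also \cite[\S6]{EFS}}]
\label{f:beil}
For a coherent sheaf $G$ on $\p^3$ there is a functorial spectral
sequence with $E_1^{-p,q}=H^qG(-p)\otimes\Omega^p(p)$, converging to
$G$ in degree $0$ and to zero in other degrees. Its first differential
is given by the multiplication of $H^q_*G$. For $0\le p,r\le3$ one has
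$\Hom(\Omega^p(p),\Omega^r(r))=\Lambda^{p-r}V$, and the higher $\Ext$
groups vanish.
\end{fact}

The singular scheme of a rank $2$ sheaf is defined by its second
Fitting ideal. For the cokernel of a section of a rank $3$ bundle, it
is the zero scheme of the section.

\subsection*{Sheaves singular along a curve}

\begin{prop}\label{p:curve}
Let $E$ be the kernel of a surjection from a rank $2$ bundle $N$ onto a
line bundle $L$ on a smooth connected curve $C\subset\p^3$, and assume
$c_3(E)=0$. Let $\E$ be a flat deformation of $E$ over a smooth curve
$(T,0)$. After shrinking $T$, one of the following holds:

\textup{(a)} $\E_t$ is locally free for all $t\neq0$;

\textup{(b)} $\E$ is the kernel of a deformation
$\mathcal N\to\mathcal L$ of the surjection $N\to L$, where
$\mathcal N$ is a bundle and $\mathcal L$ is a line bundle on a smooth
family of curves.
\end{prop}

\begin{proof}
Near a point of $C$, the sheaf $E\simeq\I_C\oplus\oo$ is the cokernel
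of $(x,y,0):\oo\to\oo^3$, where $x,y$ are equations of $C$. By
flatness, $\E$ is locally the cokernel of a lifting $(x',y',z')$. We
take these charts so small that $x'=y'=0$ is an irreducible surface,
smooth over $T$. The singular scheme $\Sigma$ of $\E$ is proper over
$T$, so after shrinking $T$ the charts cover it.

Suppose $\dim\Sigma=1$. We may assume that $\Sigma_t$ is finite for
$t\ne0$. Then $\E_t$ has projective dimension at most $1$ and is
locally free outside a finite set, so it is reflexive. Fact \ref{f:c3}
gives (a).

Otherwise $\Sigma$ contains an irreducible surface dominating $T$. The
fibre of this surface over $0$ is a curve, hence is all of $C$. The
surface therefore meets every chart, where it must coincide with
$x'=y'=0$. Thus $z'\in(x',y')$, the scheme $\Sigma$ is smooth over $T$,
and locally $\E\simeq\I_\Sigma\oplus\oo$. We get (b) with
$\mathcal N=\E^{\vee\vee}$ and $\mathcal L=\mathcal N/\E$.
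\end{proof}

\subsection*{Sheaves singular at a point}

\begin{prop}\label{p:node}
Let $Y\subset\p^3$ be an integral curve of geometric genus $1$ whose
only singularity is an ordinary node $P$. Let
$$0\fl\oo(-2)\fl E''\fl\I_Y(2)\fl0$$
be an extension with $E''$ locally free outside $P$. Put
$\J=\I_Y\cap\m_P^2$, and let $E\subset E''$ be the inverse image of
$\J(2)$. Then $E$ is a flat limit of bundles $\E_t$ with
$H^1\E_t(-2)=0$.
\end{prop}

\begin{proof}
We first move the curve. Let $\tilde Y$ be its normalisation and $p,q$
the points over $P$. Choose coordinates such that $P=(1:0:0:0)$ and the
branches at $p$ and $q$ are tangent to the $x_1$ and $x_2$ axes. The
line bundle $\oo_{\tilde Y}(1)$ has degree at least $3$, so it has a
section $u$ with $u(p)=0$ and $u(q)\ne0$. For a small neighbourhood $T$
of $0\in\mathbb A^1$, the formula
$$f=\big((x_0:x_1:x_2:x_3+tu),\,t\big)$$
defines a finite unramified morphism $f:\tilde Y\times T\to\p^3\times
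T$. Its image $S$ is an integral surface, flat over $T$. At $o=(P,0)$,
the two sheets of $S$ have tangent planes
$\langle\partial_1,\partial_t\rangle$ and
$\langle\partial_2,\partial_t+c\,\partial_3\rangle$ with $c\ne0$. These
planes are transverse.

Since $f$ is unramified, the pairs of distinct points with the same
image form a closed subset of $\tilde Y\times\tilde Y\times T$. Over
$t=0$ it consists of $(p,q)$ and $(q,p)$, which are isolated in it by
transversality. After shrinking $T$, the map $f$ is therefore an
isomorphism over $S\setminus\{o\}$, and $S_t\simeq\tilde Y$ for
$t\ne0$.

Transversality also gives $\I_S\subset\m_o^2$, whence
$\I_{S_0}\subset\J$. Now $\J$ has colength $1$ in $\I_Y$ and
$\chi(\oo_Y)=-1$. So $\oo/\J$ has the Hilbert polynomial of $S_t$,
which is that of $S_0$. Hence $\I_{S_0}=\J$.

Next we apply the Serre construction to $S$. The quotient
$f_*\oo/\oo_S$ is supported in codimension $4$, so duality for the
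finite morphism $f$ gives
$$\sExt^1(\I_S,\oo(-4))=\sExt^2(\oo_S,\oo(-4))
=\sExt^2(f_*\oo,\oo(-4))=f_*\omega_{\tilde Y\times T}.$$
The bundle $\omega_{\tilde Y\times T}$ is trivial. By Fact
\ref{f:serre}, a generator defines an extension $\E$ of $\I_S(2)$ by
$\oo(-2)$ which is locally free outside $o$. It is flat over $T$, and
$\E_t$ is an extension of $\I_{S_t}(2)$ by $\oo(-2)$. For $t\ne0$ we
get a bundle with $H^1\E_t(-2)\subset H^1\I_{S_t}=0$.

It remains to see that $\E_0\simeq E$. Both are extensions of $\J(2)$
by $\oo(-2)$, locally free outside $P$. Since $\I_Y/\J$ is supported in
codimension $3$, we have $\sExt^1(\J,\oo(-4))=\omega_Y$. The two
classes are thus differentials on $\tilde Y$ with at most simple poles
at $p$ and $q$, and with no zero or pole elsewhere. If such a
differential had a pole, it would have poles at both $p$ and $q$ by the
residue theorem, and hence two zeros elsewhere. So both classes are
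nonzero holomorphic differentials, and they are proportional.
\end{proof}

\section{The family $\dA$}

\subsection*{Ruled quintics}

An instanton of degree $1$ is a bundle $N=\oo(-1)^\perp/\oo(-1)$, where
the orthogonal is taken in $V\otimes\oo$ for a symplectic form, unique
up to a scalar \cite[II.4.3]{OSS}. These forms depend on $5$
parameters and are permuted transitively by $PGL(V)$. The bundle $N(1)$
is a quotient of $\Omega^1(2)$, so it is globally generated. The
isotropic lines form a smooth hyperplane section $\A$ of the
Grassmannian $\G\subset\p^5$, called a nonsingular linear complex, and
$\A$ determines $N$.

As in \cite{P1}, we regard a rational ruled quintic as a smooth
rational curve $\Gamma\subset\G$ of degree $5$. It is self-dual if some
isomorphism $\p^3\to\check\p^3$ carries each generator to its own dual
line. This means that a nondegenerate bilinear form on $V$ vanishes
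identically on each generator. The symmetric part of the form is then
zero, because an irreducible family of lines on a quadric surface lies
in a plane of $\p^5$, and $\Gamma$ does not. So the self-dual quintics
are those lying on a nonsingular linear complex. They form the variety
denoted $\mathbf H^5_5$ in \cite{P1}.

\begin{prop}\label{p:quintic}
The varieties $\dA$ and $\mathbf H^5_5$ are irreducible of dimension
$20$ and are birational to each other.
\end{prop}

\begin{proof}
Fix $N$ and $\A$. A morphism $\p^1\to\A$ of degree $5$ is an isotropic
subbundle $K\subset V\otimes\oo_{\p^1}$ of rank $2$ and degree $-5$. We
have $K\simeq\oo(-a)\oplus\oo(a-5)$ with $0\le a\le2$, and the
subbundle $\oo(-a)$ is unique. It defines a morphism $g:\p^1\to\p^3$ of
degree $a$, and $\lambda=K/\oo(-a)$ is a line subbundle of $g^*N$ of
degree $a-5$. Conversely, such a pair $(g,\lambda)$ gives an isotropic
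subbundle $K$. It is an extension of $\oo(a-5)$ by $\oo(-a)$, which
necessarily splits.

The maps $g$ form an open set of $\p^{4a+3}$. The bundle
$g^*N\otimes\oo(5-a)$ is globally generated, so it has $12-2a$
independent sections, and a general section vanishes nowhere. For given
$a$, the pairs $(g,\lambda)$ therefore form an irreducible family of
dimension $14+2a$. On the other hand, morphisms of degree $5$ to the
quadric $\A\subset\p^4$ are defined by $11$ equations in an open set of
$\p^{29}$, so each component of their space has dimension at least
$18$. This space is thus irreducible of dimension $18$. For its general
member, $a=2$ and $g$ is an isomorphism onto a smooth conic.

The general member is also an embedding whose image spans $\p^4$, and
so determines $\A$. One example suffices to see this: the curve
$(y_0:\dots:y_4)=(1:t:t^2:t^4:t^5)$ lies on the smooth quadric
$y_0(y_3+y_4)=y_1y_3+y_2^2$. Dividing by $PGL_2$ and letting $\A$ vary,
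we find that $\mathbf H^5_5$ is irreducible of dimension $18-3+5=20$.

Finally, a sheaf $E\in\dA$ determines $N=E^{\vee\vee}$ and the quotient
$N/E=\theta(2)$, which is the line bundle of degree $3$ on a conic $C$.
Since $N$ is simple, giving $E$ amounts to giving $N$, $C$ and a line
subbundle of degree $-3$ of $N|_C$. These are the data $(N,g,\lambda)$,
with $g$ a smooth conic, modulo $PGL_2$. We have obtained an algebraic
correspondence between the irreducible varieties $\dA$ and
$\mathbf H^5_5$ which is generically one to one, hence birational.
\end{proof}

\subsection*{A boundary component}

\begin{cor}\label{c:one}
The family $\dA$ is an irreducible component of the boundary of
$\bI_3$.
\end{cor}

\begin{proof}
Let $E\in\dA$. It is $\mu$-stable because $N$ is, and $H^1E(-2)=0$
because $H^0\theta=H^1N(-2)=0$. Stability and Serre duality give
$\Hom(E,E)=\C$ and $\Ext^3(E,E)=0$. With $h$ the hyperplane class,
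Riemann--Roch gives
$\chi(E,E)=\int(2-3h^2)^2\,\mathrm{td}(\p^3)=-20$. By Fact
\ref{f:def}, the moduli space has dimension at least $21$ at $E$. Since
$\dim\dA=20$, there is a deformation $\E$ of $E$ over a smooth curve
whose general member is not in $\dA$.

In case (b) of Proposition \ref{p:curve}, for general $t$ the bundle
$\mathcal N_t$ would be an instanton of degree $1$, and $\mathcal L_t$
a line bundle of degree $3$ on a smooth conic. This would give
$\E_t\in\dA$. So we are in case (a). Stability and the vanishing of
$H^1\E_t(-2)$ are open conditions, hence the general $\E_t$ is an
instanton. As $E$ is not locally free, it lies in the boundary.
\end{proof}

Proposition \ref{p:quintic} and Corollary \ref{c:one} prove part (i) of
the theorem.

\section{The family $\dB$}

\subsection*{Study of the family $\U$}

Put $\T=(V\otimes\oo)/\oo(-1)$, so that $\T\simeq\Omega^2(3)$,
$\Lambda^2\T\simeq\Omega^1(2)$ and $\Lambda^3\T\simeq\oo(1)$. The ideal
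of a smooth twisted cubic $C\subset\check\p^3$ has a resolution
$$0\fl\oo_{\check\p^3}(-3)^2\stackrel{M}{\fl}\oo_{\check\p^3}(-2)^3
\fl\I_C\fl0,\qquad
M=\begin{pmatrix}e_0&e_1\\e_1&e_2\\e_2&e_3\end{pmatrix},$$
for some basis $(e_i)$ of $V$. We let the entries of $M$ act by
exterior product, and define $F=F_C$ by
\begin{equation}\label{e:F}
\T^2\stackrel{M}{\fl}(\Lambda^2\T)^3\fl F\fl0.
\end{equation}

\begin{lem}\label{l:F}
The map $M$ in \eqref{e:F} is injective on every fibre. The bundle $F$
has rank $3$, is globally generated and simple, and satisfies
$$c(F)=1+4h+7h^2+2h^3,\qquad h^0F=10,\qquad
H^0F(-1)=H^1F^\vee=H^0F^\vee(1)=0.$$
\end{lem}

\begin{proof}
Let $(u,v)\ne0$ be in the kernel at a point $P$, so that
$e_i\wedge u+e_{i+1}\wedge v=0$ for $i=0,1,2$. Multiplying by $u$ and
by $v$, we find $e_i\wedge u\wedge v=0$ for all $i$, whence
$u\wedge v=0$. Write $(u,v)=(aw,bw)$. The three independent vectors
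$ae_i+be_{i+1}$ then lie in the inverse image of $\C w$ in $V$. This is
absurd, since that space has dimension $2$.

So $F$ is a globally generated bundle of rank $3$, with
$c(F)=(1+2h+2h^2)^3(1-h)^2$, which is the stated value. Bott's formulae
give $h^0F=18-8$ and show that $F(-1)$ and $F(-4)$ have no cohomology.
By Serre duality, neither has $F^\vee$.

A section of $F^\vee(1)$ is a triple $(w_0,w_1,w_2)\in V^3$ with
$\sum e_i\wedge w_i=\sum e_{i+1}\wedge w_i=0$. The first equation shows
that no $w_i$ involves $e_3$, and the second that no $w_i$ involves
$e_0$. The terms in $e_0$ and in $e_3$ then give $w_0=w_2=0$. There
remains $e_1\wedge w_1=e_2\wedge w_1=0$, so $w_1=0$.

By the last part of Fact \ref{f:beil}, an endomorphism of $F$ lifts to
a pair of constant matrices intertwining $M$. Such a pair is the same
as an endomorphism of $\I_C$, so it is a scalar.
\end{proof}

For a nonzero section $s$ of $F_C$, define $E''_s$ by
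\begin{equation}\label{e:s}
0\fl\oo\stackrel{s}{\fl}F\fl E''_s(2)\fl0.
\end{equation}

\begin{prop}\label{p:U}
The map $(C,[s])\mapsto E''_s$ identifies $\U$ with the $\p^9$-bundle
over $\Hc$ whose fibre at $C$ is the space of lines in $H^0F_C$.
\end{prop}

\begin{proof}
Let $E''\in\U$. For $k=-2,-1,0,1$ we have $\chi E''(k)=1,-2,-3,0$. So
$E''(1)$ has no cohomology, and $H^0E''(k)=0$ for $k\le1$. Also
$H^3E''(-2)=0$, and hence $H^3E''(k)=0$ for $k\ge-2$. The nonzero groups
in our range are therefore given by
\begin{equation}\label{e:coh}
h^2E''(-2)=1,\qquad h^1E''(-1)=2,\qquad h^1E''=3.
\end{equation}
Apply Fact \ref{f:beil} to $E''(1)$ and twist by $\oo(1)$. The
differentials $d_1$ and $d_2$ give sequences of the form \eqref{e:F}
and \eqref{e:s}, where $M$ is the matrix of the multiplication
$H^1E''(-1)\to H^1E''\otimes V$. The kernel of $M$ at a plane
$H\in\check\p^3$ is $H^0E''_H$. Thus $M$ drops rank exactly along the
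cubic $C$ of unstable planes. By the Hilbert--Burch theorem, $M$ is the
syzygy matrix of a Cohen--Macaulay curve of degree $3$ supported on
$C$, that is of $C$ itself. Hence $E''=E''_s$ for a section $s$ of
$F_C$.

Conversely, take any nonzero $s\in H^0F_C$ and put $E''=E''_s$. Since
$H^0F(-1)=0$, the section vanishes on no surface, so $E''$ is torsion
free. By \eqref{e:F}, \eqref{e:s} and Bott's formulae, its cohomology
for $-2\le k\le1$ is given by \eqref{e:coh}, with multiplication $M$.
So its Chern classes are $(0,3,2)$ and its curve of unstable planes is
$C$. To check stability, consider an exact sequence
$$0\fl\I_Z(k)\fl E''\fl\I_{Z'}(-k)\fl0$$
with $Z$ and $Z'$ of dimension at most $1$. As $H^0F^\vee(1)=0$, we
have $k\le0$, and only $k=0$ needs attention. In that case
$H^0\oo_Z(-2)=H^1\I_Z(-2)\subset H^1E''(-2)=0$, so $Z$ has no isolated
or embedded point. As $H^0\I_Z(1)=0$, it is neither empty nor a line.
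Hence $\deg Z\ge2>c_2(E'')/2$, and $E''$ is stable. So $E''\in\U$.

An isomorphism $E''_s\simeq E''_{s'}$ lifts to $F$ because
$H^1F^\vee=0$. Since $F$ is simple, $s$ and $s'$ are then proportional.
Our map is therefore bijective.

Both constructions work in families. The generators and the syzygies of
$\I_C$ form vector bundles on $\Hc$, hence so do the spaces $H^0F_C$.
In the other direction, the groups \eqref{e:coh} form vector bundles
compatible with base change, each being the only cohomology group of
its twist. So the bijection is an isomorphism.
\end{proof}

\subsection*{Study of the discriminant}

Fix $C$, and let $\X\subset\p^3\times\p^9$ be the variety of pairs
$(P,[s])$ with $s(P)=0$. It is the $\p^6$-bundle over $\p^3$ of lines
in $\mathcal K=\ker(H^0F\otimes\oo\to F)$. So it is smooth of dimension
$9$, and its Picard group has as basis the hyperplane classes $h$ and
$\xi$ of $\p^3$ and $\p^9$. The fibre of the projection
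$\pi:\X\to\p^9$ over $[s]$ is the singular scheme of $E''_s$.

As $\X$ is the zero scheme of a section of $F\boxtimes\oo(1)$, its
class is $\xi^3+4h\xi^2+7h^2\xi+2h^3$. From this and adjunction we get,
on $\X$,
$$\xi^9=2,\qquad h\xi^8=7,\qquad K_\X=(-4h-10\xi)+(4h+3\xi)=-7\xi.$$
Thus $\pi$ is generically finite of degree $2$, and its ramification
divisor $R$ has class $K_\X+10\xi=3\xi$.

\begin{lem}\label{l:R}
The divisor $R$ is reduced and irreducible.
\end{lem}

\begin{proof}
Suppose $R=R_1+R_2$ with both terms effective and nonzero. Their
degrees on a general fibre $\p^6$ are nonnegative with sum $3$. So we
may assume that $R_1$ has class $a\xi+bh$ with $a\in\{0,1\}$. Since
$\xi$ is nef,
$$0\le R_1\cdot\xi^8=2a+7b\le R\cdot\xi^8=6.$$
This forces $b=0$, and then $a=1$. Because $H^1F^\vee=0$, the map
$(H^0F)^\vee\to H^0\mathcal K^\vee=H^0\oo_\X(\xi)$ is onto. Hence
$R_1=\pi^*H$ for a hyperplane $H$ of $\p^9$. Take a component of
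$\pi^*H$ that dominates $H$, and let $e$ be its multiplicity. Its
multiplicity in $R$ is $e-1$, which contradicts $R_1\le R$.
\end{proof}

Let $B\subset\p^9$ be the closed set over which the fibre of $\pi$ is
infinite. It is the set where $E''_s$ is not reflexive. Since
$\dim\pi^{-1}(B)\le8$, we have $\dim B\le7$.

\begin{prop}\label{p:sextic}
The image $\Delta=\pi(R)$ is an irreducible hypersurface of degree $6$,
and $\U'\cap\p^9=\Delta\setminus B$.
\end{prop}

\begin{proof}
The image is irreducible by Lemma \ref{l:R}, and it is a hypersurface
because $R\cdot\xi^8>0$. Outside $B$, the morphism $\pi$ is finite
between smooth varieties, hence flat of degree $2$. It is locally given
by an equation $w^2=\delta$, and $R=\{w=0\}$ maps isomorphically onto
$\{\delta=0\}$. So $\delta$ is a reduced equation of $\Delta$, and
$\deg\Delta=R\cdot\xi^8=6$. The fibre is a double point exactly where
$\delta=0$.
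\end{proof}

Propositions \ref{p:U} and \ref{p:sextic} prove part (ii) of the
theorem. Since $\Hc$ is a single orbit of $PGL(V)$, of dimension $12$,
they also show that $\U'$ is irreducible of dimension $12+8=20$.

\subsection*{Passage to instantons of degree 3}

Let $E''=E''_s\in\U'$, with singular point $P$. The kernel of the
differential $ds:T_P\p^3\to F|_P$ is the tangent space to a double
point, so $ds$ has rank $2$. We define $\alpha(E'')\subset E''$ by
$$\alpha(E'')(2)=\ker\big(E''(2)\fl E''(2)|_P=F|_P\fl
F|_P/\im ds\simeq\C\big).$$
This subsheaf has colength $1$, so its Chern classes are $(0,3,0)$ and
its bidual is $E''$. It is $\mu$-stable, since $E''$ is reflexive and
has no sections. The point $P$ is given by $w=0$ in the double cover
above, so it depends algebraically on $E''$. We obtain a
$PGL(V)$-equivariant morphism $\alpha:\U'\to\M(0,3,0)$. It is
injective, and the bidual inverts it.

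\begin{prop}\label{p:limit}
For every $E''\in\U'$, the sheaf $\alpha(E'')$ lies in the boundary of
$\bI_3$.
\end{prop}

\begin{proof}
The sheaf is not locally free, so we must show that it lies in
$\overline{\bI_3}$. It is enough to do so for $[s]$ in a dense subset
of $\Delta\setminus B$.

A general plane of $\p^9$ meets $B$ in a finite set and $\Delta$ in an
integral sextic curve. Let $\ell$ be the tangent line to this curve at
a general point $[s]$. As the characteristic is zero, $\ell$ misses $B$
and cuts on $\Delta$ twice the point $[s]$ and four other distinct
points. The points $[s]$ obtained in this way are dense in $\Delta$.
The equation $w^2=\delta$ shows that $\pi^{-1}(\ell)$ is an integral
curve whose only singularity is an ordinary node over $[s]$. Its
normalisation is a double cover of $\ell$ with four branch points, so
it has genus $1$.

Write $\ell=\langle s,s'\rangle$. The sections $s$ and $s'$ have no
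common zero $Q$, since $\pi^{-1}(\ell)$ cannot contain the line
$\{Q\}\times\ell$. Hence $\pi^{-1}(\ell)$ projects isomorphically onto
the subscheme $Y=\{s\wedge s'=0\}$ of $\p^3$, the node going to $P$.
Since $Y$ has codimension $2$, the map $f\mapsto s\wedge s'\wedge f$
identifies $F/\langle s,s'\rangle$ with $\I_Y(4)$. This gives an
extension
$$0\fl\oo(-2)\stackrel{s'}{\fl}E''_s\fl\I_Y(2)\fl0$$
to which Proposition \ref{p:node} applies.

Let us identify the subsheaf $E$ of that proposition. Near $P$, choose
a frame of $F$ in which $s'=(1,0,0)$, and write $s=(s_1,s_2,s_3)$. Then
$\I_Y=(s_2,s_3)$. As $Y$ has a node at $P$, we may arrange that
$s_2\notin\m_P^2$ and $s_3\in\m_P^2$. The plane $\im ds$ is then
spanned by the first two vectors of the frame. A local section
$(f_1,f_2,f_3)$ maps to $\pm(s_2f_3-s_3f_2)\in\I_Y$, which lies in
$\m_P^2$ if and only if $f_3(P)=0$. Thus $E=\alpha(E''_s)$.

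So $\alpha(E''_s)$ is a flat limit of bundles $\E_t$ with
$H^1\E_t(-2)=0$. By openness of stability, the general $\E_t$ is an
instanton of degree $3$.
\end{proof}

The image $\dB=\alpha(\U')$ is irreducible of dimension $20$ and lies
in the boundary, so it is a component. This proves part (iii) and
completes the proof of the theorem.

\section{A complement: uniqueness of $\alpha$}

The following statement shows that $\alpha$ and $\dB$ are the map and
the component constructed in \cite{P1}. Obstructions of this kind were
found by Perrin \cite[Proposition 15]{P1}, \cite{P4}. They are studied
for arbitrary isolated singularities by X.~Chen \cite{Ch}, who also
proves that the local model in colength $1$ is unique. We give a direct
argument for our case.

\begin{prop}
Let $E\in\overline{\bI_3}$ be a sheaf whose bidual $E''$ lies in $\U$.
Then $E''\in\U'$ and $E=\alpha(E'')$.
\end{prop}

\begin{proof}
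The quotient $E''/E$ has length $1$; let $P$ be its support. By Fact
\ref{f:def}, $E$ is the special fibre of a family $\E$ over a smooth
curve $(T,0)$ whose other fibres are bundles. Let $W$ be the punctured
spectrum of the local ring of $\p^3\times T$ at $(P,0)$. On $W$, the
sheaf $\E$ is locally free with trivial determinant. Since $E$ has
depth $1$ at $P$, the sheaf $\E$ has depth $2$, so $H^1(W,\E)\ne0$.

We claim that $e\wedge e'\in\m_P^2$ for all germs $e,e'$ of $E$ at $P$.
If not, lift $e$ and $e'$ to a map $\oo_W^2\to\E|_W$. The zero scheme
$D\subset W$ of its determinant is empty or is the punctured spectrum
of a regular local ring of dimension $3$. The cokernel is a line bundle
on $D$, hence is trivial. As $H^1\oo_W=H^1\oo_D=0$, we get
$H^1(W,\E)=0$, a contradiction.

The claim excludes $E\simeq\oo\oplus\m_P$ near $P$, so $E''=E''_s$ is
singular at $P$. The subsheaf $E$ then corresponds to a plane
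$\Pi\subset F|_P$. The pairing on $E''$ is given by
$s\wedge e\wedge e'$, so the claim says that $\im ds\subset\Pi$. The
zero scheme of $s$ is thus not reduced, and it is finite because $E''$
is reflexive. Hence $E''\in\U'$ and $\Pi=\im ds$.
\end{proof}

\end{document}
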